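\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mir}{\operatorname{mir}}
\newcommand{\rise}{\operatorname{rise}}
\newcommand{\dual}{\operatorname{dual}}
\newcommand{\isep}{\mathrel{{.}\,{.}}\nobreak}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{Tamari intervals and blossoming trees, one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Fusy and Nadeau found a bijection between Tamari intervals and bicolored blossoming trees that respects duality and restricts to the synchronized, modern/new, infinitely modern and Kreweras intervals. We give a short proof of their theorem, including all its counting formulas. The main observation is that adding a pendant vertex to the blossoming tree amounts to grafting a leaf on both binary trees of the interval, at places that are forced. Meandering trees and the closure of blossoming trees are not needed.
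\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice $\Tam_n$ orders the binary trees with $n$ nodes by rotation. Chapoton~\cite{Cha06} showed, by solving a functional equation, that it has
\[
\frac{2}{n(n+1)}\binom{4n+1}{n-1}
\]
intervals. Product formulas also hold for the new~\cite{Cha06}, synchronized~\cite{FPR17}, modern and infinitely modern~\cite{Rog20}, and Kreweras intervals~\cite{Kre72}.

The first bijective explanation goes through planar triangulations. Bernardi and Bonichon~\cite{BB09} matched these with intervals, and Poulalhon and Schaeffer~\cite{PS06} had matched them with blossoming trees. Intervals are also encoded by interval-posets~\cite{CP15}, by grafting trees~\cite{Pon19}, and by the recent leafy trees of Burcroff, Lee and Mou~\cite{BLM26}, which extend to the $m$-Tamari lattices and are counted there through equations with a catalytic variable. Fang, Fusy and Nadeau~\cite{FFN25} gave a direct map $\Phi$ from intervals to bicolored blossoming trees, which handles all the families above together with their self-dual members. To prove that $\Phi$ is bijective, they match intervals with arc-diagrams called meandering trees, by comparing forbidden patterns. They then recover the meandering tree from the blossoming tree by a planar closure, which has to be shown to produce a Hamiltonian path with correctly oriented arcs.

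In this article we prove their theorem, for the same map $\Phi$, without these two steps. In Section~\ref{sec:tamari} we read a directed tree off the branches of an interval. In Section~\ref{sec:blossoming} we show that every blossoming tree arises in exactly one way, by removing a pendant vertex. This induction (Proposition~\ref{prop:key}) is the main new ingredient. In Section~\ref{sec:main} we treat duality and the subfamilies. There the infinitely modern and Kreweras trees are described by the existence of a suitable root, in place of forbidden paths, so that one decomposition counts all the families in Section~\ref{sec:counting}. The result proved is the following.

\begin{theo}[Fang, Fusy and Nadeau~\cite{FFN25}]\label{theo:main}
For $n\geq1$, the map $\Phi$ is a bijection from the intervals of $\Tam_n$ to the bicolored blossoming trees of size $n$. An interval is self-dual if and only if its image has a half-turn symmetry. The synchronized, modern, infinitely modern and Kreweras intervals are sent onto the families of trees described in Section~\ref{sec:special}, and counting these trees gives all the formulas of Table~\ref{table}.
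\end{theo}

\begin{table}[ht]
\centering
\small
\begin{tabular}{lccc}
\toprule
Family & All, size $n$ & Self-dual, size $2k$ & Self-dual, size $2k+1$\\
\midrule
General & $\dfrac{2}{n(n+1)}\dbinom{4n+1}{n-1}$ & $\dfrac1{3k+1}\dbinom{4k}{k}$ & $\dfrac1{k+1}\dbinom{4k+2}{k}$\\[3ex]
Synchronized & $\dfrac{2}{n(n+1)}\dbinom{3n}{n-1}$ & $0$ & $\dfrac1{k+1}\dbinom{3k+1}{k}$\\[3ex]
Modern & $\dfrac{3\cdot2^{n-1}}{(n+1)(n+2)}\dbinom{2n}{n}$ & $\dfrac{2^{k-1}}{k+1}\dbinom{2k}{k}$ & $\dfrac{2^k}{k+1}\dbinom{2k}{k}$\\[3ex]
\begin{tabular}{@{}l@{}}Modern and\\ synchronized\end{tabular} & $\dfrac1{n+1}\dbinom{2n}{n}$ & $0$ & $\dfrac1{k+1}\dbinom{2k}{k}$\\[3ex]
\begin{tabular}{@{}l@{}}Inf.\ modern;\\ Kreweras\end{tabular} & $\dfrac1{2n+1}\dbinom{3n}{n}$ & $\dfrac1{2k+1}\dbinom{3k}{k}$ & $\dfrac1{k+1}\dbinom{3k+1}{k}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Numbers of intervals of each positive size. The modern row also counts the new intervals whose size is larger by one.}
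\label{table}
\end{table}

Three published results are used, as they are in~\cite{FFN25}: the bracket-vector criterion~\eqref{eq:HT}, the count~\eqref{eq:raney} of forests of $p$-ary trees, and, only to pass from modern to new intervals, the theorem of Rognerud stated in Remark~\ref{rem:new}. No statement of~\cite{FFN25} is assumed. Section~\ref{sec:final} records the ideas taken from that article and from elsewhere.

\section{Tamari intervals and their branch representation}\label{sec:tamari}

\subsection{Binary trees and the Tamari order}

A \emph{binary tree} is a leaf $\epsilon$, or a node $(T_1,T_2)$ with a left and a right subtree. Its \emph{size} is its number of nodes. A \emph{subtree} of a binary tree always consists of a node or leaf with all its descendants. The order of $\Tam_n$ is generated by the rotations that replace a subtree $((T_1,T_2),T_3)$ by $(T_1,(T_2,T_3))$. An \emph{interval} is a pair $(T,T')$ with $T\leq T'$, and $\cI_n$ is the set of intervals of size $n$. The left-right mirror $\mir$ reverses rotations, so $\mir(T,T'):=(\mir T',\mir T)$ is an involution on $\cI_n$. Its fixed points are the \emph{self-dual} intervals.

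In infix order, leaves and nodes alternate. We number the leaves $0,\dots,n$ and the nodes $1,\dots,n$ in this order, so node $t$ comes between leaves $t-1$ and $t$. Let $\ell(t)$ and $r(t)$ be the leftmost and rightmost leaves below node $t$ in $T$. Thus
\begin{itemize}
\item the left subtree of $t$ has leaves $[\ell(t)\isep t-1]$ and nodes $[\ell(t)+1\isep t-1]$;
\item the right subtree of $t$ has leaves $[t\isep r(t)]$ and nodes $[t+1\isep r(t)]$.
\end{itemize}
We write $\ell',r'$ for the same functions on $T'$. The bracket-vector criterion of Huang and Tamari~\cite{HT72} states that
\begin{equation}\label{eq:HT}
T\leq T'\iff r(t)\leq r'(t)\text{ for every node }t.
\end{equation}

The \emph{left branch} of a leaf $v$ is the list of nodes whose leftmost leaf is $v$, from the lowest to the highest. It is non-empty exactly when $v$ is a left child, and then it begins with node $v+1$. The \emph{right branch} of $v$ is defined symmetrically. It is non-empty exactly when $v$ is a right child, and then it begins with node $v$.

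\subsection{From pairs of binary trees to ordered digraphs}

An \emph{ordered digraph} is a directed graph in which, at each vertex, the outgoing edges are arranged in an \emph{out-list} and the incoming edges in an \emph{in-list}. An edge is \emph{first} (or \emph{last}) at one of its ends if it is first (or last) in the list containing it there. A \emph{source} has an empty in-list, and a \emph{sink} has an empty out-list. The operation $\dual$ reverses all edges, exchanging the two lists of each vertex and keeping the order within each list. A \emph{ditree} is an ordered digraph whose underlying graph is a tree. Its \emph{size} is its number of edges.

\begin{defn}
For binary trees $T,T'$ of size $n$, the ordered digraph $G(T,T')$ has vertices $0,\dots,n$ and edges $1,\dots,n$, where edge $t$ goes from $\ell'(t)$ to $r(t)$. The out-list of $v$ is its left branch in $T'$, and its in-list is its right branch in $T$.
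\end{defn}

From the definition,
\begin{equation}\label{eq:first}
t\text{ is first at its tail}\iff\ell'(t)=t-1,\qquad t\text{ is first at its head}\iff r(t)=t.
\end{equation}
Moreover, for any pair $X=(T,T')$, up to renumbering vertices by $v\mapsto n-v$ and edges by $t\mapsto n+1-t$, we have
\begin{equation}\label{eq:dual}
G(\mir X)=\dual G(X).
\end{equation}

\begin{lemma}\label{lem:tree}
Let $I=(T,T')$ be an interval. The leaves and nodes of any subtree of $T$ or of $T'$ are the vertices and edges of a tree contained in $G(I)$. In particular, $G(I)$ is a ditree.
\end{lemma}

\begin{proof}
By~\eqref{eq:dual} it suffices to treat $T'$. The claim is trivial for a leaf. For a node $t$, its two subtrees give by induction trees on $[\ell'(t)\isep t-1]$ and on $[t\isep r'(t)]$. Edge $t$ joins the first to the second, since $t\leq r(t)\leq r'(t)$.
\end{proof}

\section{Blossoming trees and their realizations}\label{sec:blossoming}

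A \emph{blossoming tree} of size $n\geq1$ is an unrooted plane tree with $n$ edges and, in addition, two \emph{buds} (dangling half-edges) at each vertex. It is \emph{bicolored} if each edge has a blue half and a red half, and at each vertex the two buds separate the blue halves from the red ones; one of the two groups may be empty. Let $\cB_n$ be the set of bicolored blossoming trees of size $n$.

Direct each edge from its blue half to its red half, and read each group counterclockwise. The cyclic order around a vertex is then
\[
\text{bud},\quad\text{out-list},\quad\text{bud},\quad\text{in-list}.
\]
This identifies $\cB_n$ with the set of ditrees of size $n$ up to isomorphism.

\begin{defn}
For $I\in\cI_n$, let $\Phi(I)\in\cB_n$ be $G(I)$ with its numbering forgotten.
\end{defn}

\begin{rem}
This is the map of~\cite{FFN25}. There the point $t-\frac12$ of the horizontal axis is joined to $\ell'(t)$ by a blue upper arc and to $r(t)$ by a red lower arc, and each integer point receives two horizontal buds. Turning counterclockwise around an integer point, one meets each group of arcs from the innermost to the outermost, which is the order of the corresponding branch.
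\end{rem}

A \emph{realization} of a ditree $B$ is a pair $(T,T')$ of binary trees of the same size, not assumed to be an interval, with an isomorphism from $G(T,T')$ to $B$. In other words, the leaves and nodes of both trees are named by the vertices and edges of $B$ in such a way that the two infix words coincide, the left branches of $T'$ are the out-lists of $B$, and the right branches of $T$ are its in-lists.

We build realizations by grafting leaves. Let $S$ be a subtree of $T$, with leftmost leaf $v$ and rightmost leaf $y$. Let $T[S]$ be obtained by replacing $S$ with $(S,x)$, where $x$ is a new leaf and the new node is named $e$. A tree in which the leaf $x$ is the right child of $e$ has this form for a unique pair $(T,S)$. The only changes to the infix word and the branches are these:
\begin{enumerate}[label=(\alph*)]
\item the letters $e\,x$ are inserted in the infix word just after $y$;
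\item $e$ is inserted in the left branch of $v$, just after the nodes that lie in $S$;
\item the right branch of $y$ loses its nodes outside $S$, and the right branch of $x$ consists of $e$ followed by these nodes.
\end{enumerate}

\begin{prop}\label{prop:key}
Every ditree $B$ has exactly one realization, and this realization is an interval.
\end{prop}

\begin{proof}
We use induction on the size, the case of a single vertex being trivial. Choose a vertex $x$ of degree one, let $e$ be its edge, and let $B_0$ be $B$ without $x$ and $e$. By~\eqref{eq:dual} we may assume that $e$ goes from a vertex $v$ to $x$.

In a realization $(T,T')$ of $B$, the leaf $x$ has right branch $(e)$ in $T$ and an empty left branch in $T'$. So it is a right child in both trees. In both, its parent is the preceding letter of the infix word, which is $e$. Hence $T=T_0[S]$ and $T'=T_0'[S']$. By (a)--(c), a pair of this form realizes $B$ if and only if
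\begin{enumerate}[label=(\roman*)]
\item $(T_0,T_0')$ realizes $B_0$;
\item $S'$ has leftmost leaf $v$, and the nodes of the left branch of $v$ that it contains are those preceding $e$ in the out-list of $v$;
\item $S$ has the same rightmost leaf $y$ as $S'$, and contains the whole right branch of $y$ in $T_0$.
\end{enumerate}
Each condition in turn has exactly one solution. For (i) this is the induction hypothesis. In (ii), $S'$ is the subtree of $T_0'$ rooted at the predecessor of $e$ in the out-list, or the leaf $v$ if $e$ is first. In (iii), $S$ is the largest subtree of $T_0$ with rightmost leaf $y$.

Finally, $(T_0,T_0')$ satisfies~\eqref{eq:HT} by induction. After grafting, the rightmost leaf of an old node is unchanged in $T$, by (iii). In $T'$ it is unchanged or moves to the right, from $y$ to $x$. The new node has rightmost leaf $x$ in both trees. So $T\leq T'$.
\end{proof}

\begin{exam}
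The path $a\to b\to c$ is realized by $T_0=((a,b),c)$ and $T_0'=(a,(b,c))$. Add an edge $a\to x$. If it is first at $a$, then $S$ and $S'$ are the leaf $a$, which gives $T=(((a,x),b),c)$ and $T'=((a,x),(b,c))$. If it is last at $a$, then $S$ and $S'$ are the whole trees, which gives $T=(T_0,x)$ and $T'=(T_0',x)$.
\end{exam}

\section{The bijection, duality and specializations}\label{sec:main}

Lemma~\ref{lem:tree} and Proposition~\ref{prop:key} give the following at once.

\begin{theo}\label{theo:bij}
For $n\geq 1$, the map $\Phi:\cI_n\to\cB_n$ is a bijection.
\end{theo}

Proposition~\ref{prop:key} also shows that a ditree has no non-trivial automorphism, since composing with one would give a second realization. From now on intervals have positive size, and $\Phi(I)$ carries the numbering of $G(I)$.

\subsection{Duality}

A \emph{half-turn symmetry} of a blossoming tree is an automorphism of order two of the uncolored plane tree with its buds.

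\begin{lemma}\label{lem:dual}
We have $\Phi(\mir I)=\dual\Phi(I)$. The interval $I$ is self-dual if and only if $\Phi(I)$ has a half-turn symmetry. This symmetry is then unique, and acts by $v\mapsto n-v$ on vertices and by $t\mapsto n+1-t$ on edges.
\end{lemma}

\begin{proof}
The identity is~\eqref{eq:dual}, and on blossoming trees $\dual$ exchanges the colors. So $I$ is self-dual if and only if some automorphism of the uncolored tree exchanges the colors. As the color of one half-edge determines all the others, every automorphism preserves or exchanges the colors, and only the identity preserves them. Hence a non-trivial automorphism exchanges the colors, is unique, and has order two. Its action is given by~\eqref{eq:dual}.
\end{proof}

\subsection{Specializations}\label{sec:special}

\subsubsection{Synchronized intervals}

An interval $(T,T')$ is \emph{synchronized} if each leaf is a left child in both trees or a right child in both trees.

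\begin{lemma}\label{lem:sync}
An interval $I$ is synchronized if and only if every vertex of $\Phi(I)$ is a source or a sink.
\end{lemma}

\begin{proof}
A vertex is a source exactly when it is a left child in $T$, and a sink exactly when it is a right child in $T'$. No vertex is both.
\end{proof}

\subsubsection{Modern intervals}

Let $\rise(T,T')=((T,\epsilon),(\epsilon,T'))$. An interval $I$ is \emph{modern} if $\rise(I)$ is an interval, and \emph{infinitely modern} if $\rise^k(I)$ is an interval for all $k\geq0$. Call a pair of edges $t\leq s$ of $\Phi(I)$ an \emph{obstruction} if $t$ is not first at its tail and $s$ is not first at its head.

\begin{lemma}\label{lem:modern}
An interval $I$ is modern if and only if every edge of $\Phi(I)$ is first at one of its ends at least. It is infinitely modern if and only if there is no obstruction.
\end{lemma}

\begin{proof}
In any pair $(T,T')$, the nodes $t$ with $\ell'(t)<s<t$ are those having node $s$ in their left subtree in $T'$. The smallest is $r'(s)+1$, and there is none if $r'(s)=n$. By~\eqref{eq:HT}, the pair therefore fails to be an interval exactly when $\ell'(t)<s<t\leq r(s)$ for some $s,t$.

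Apply this to $\rise^k(I)$. The numbering of $T'$ is shifted by $k$. The added nodes play no role, since their right child is a leaf in the lower tree and their left child is a leaf in the upper tree. So $\rise^k(I)$ fails to be an interval exactly when, for some $s,t\in[1\isep n]$,
\begin{equation}\label{eq:rise}
\ell'(t)+k<s<t+k\leq r(s).
\end{equation}
These inequalities give $\ell'(t)<t-1$, $r(s)>s$ and $s-t<k$. They also give $t\leq s$, for otherwise they would hold with $k=0$, whereas $I$ is an interval. By~\eqref{eq:first} we obtain an obstruction with $s-t<k$. Conversely, an obstruction satisfies~\eqref{eq:rise} with $k=s-t+1$. This proves the second claim, and the case $k=1$ proves the first.
\end{proof}

\begin{rem}\label{rem:new}
An interval is \emph{new}~\cite{Cha06} if no subtree of $T$ has the same leaves as a subtree of $T'$, apart from single leaves and the whole trees. Rognerud~\cite{Rog20} proved that $\rise$ is a bijection from the modern intervals of size $n$ to the new intervals of size $n+1$. Since $\rise$ commutes with $\mir$, it also matches the self-dual members of the two families.
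\end{rem}

\subsubsection{Infinitely modern intervals}

Seen from a vertex $c$ of a ditree, each edge has a near end and a far end. We call $c$ a \emph{first-root} if every edge is first at its far end, and a \emph{last-root} if every edge is last at its far end.

\begin{lemma}\label{lem:infmodern}
An interval $I$ is infinitely modern if and only if $\Phi(I)$ has a first-root. The first-roots are then consecutive integers, and exactly one of them is a source.
\end{lemma}

\begin{proof}
By~\eqref{eq:first}, there is no obstruction if and only if some $c\in[0\isep n]$ satisfies
\begin{equation}\label{eq:root}
\ell'(t)=t-1\ \text{ for all }t\leq c,\qquad r(t)=t\ \text{ for all }t>c.
\end{equation}
We show that~\eqref{eq:root} holds exactly when $c$ is a first-root. In any tree, taking far ends is the only bijection from the edges to the vertices other than $c$ that sends each edge to one of its ends: the edges at $c$ have no choice, and so on outwards. Put $f(t)=t-1$ for $t\leq c$ and $f(t)=t$ for $t>c$. If~\eqref{eq:root} holds, then $f$ is such a bijection, so $c$ is a first-root by~\eqref{eq:first}. Conversely, if $c$ is a first-root, then the far end of each edge $t$ is $t-1$ or $t$. The same uniqueness, applied to the path $0,1,\dots,n$, shows that this end is $f(t)$. As $\ell'(t)<t\leq r(t)$, this gives~\eqref{eq:root}.

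The solutions $c$ of~\eqref{eq:root} are clearly consecutive. If $c\geq1$ is one of them, then $c-1$ is another exactly when $r(c)=c$, that is, when $c$ is not a source. Since $0$ is always a source, the smallest solution is the only source among them.
\end{proof}

\subsubsection{Kreweras intervals}

The non-empty right branches of a binary tree partition its nodes; this is the usual encoding of non-crossing partitions. A pair $(T,T')$ is a \emph{Kreweras interval} if the partition of $T$ refines that of $T'$.

\begin{lemma}\label{lem:kreweras}
The Kreweras intervals are the Tamari intervals $I$ such that $\Phi(I)$ has a last-root.
\end{lemma}

\begin{proof}
The right branch of $T$ containing $s$ begins with node $r(s)$. So a pair is Kreweras if and only if $r'(r(s))=r'(s)$ for all $s$. This implies $r(s)\leq r'(s)$, hence $T\leq T'$. Now let $I=(T,T')$ be any Tamari interval. Node $r(s)$ is $s$ or lies in the right subtree of $s$ in $T'$. Thus $r'(r(s))\neq r'(s)$ exactly when node $r(s)$ lies in the left subtree of some node $t$ of that right subtree, that is, when
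\begin{equation}\label{eq:cross}
s\leq\ell'(t)<r(s)<t.
\end{equation}
We must show that there is a last-root if and only if~\eqref{eq:cross} has no solution.

Suppose that $s,t$ is a solution. The vertices $v=\ell'(t)$ and $w=r(s)$ are leaves both of the left subtree of $t$ in $T'$ and of the right subtree of $s$ in $T$. By Lemma~\ref{lem:tree}, the edges of the path from $v$ to $w$ are nodes of both subtrees. So the edge of this path at $v$ precedes $t$ in the out-list of $v$, and its edge at $w$ precedes $s$ in the in-list of $w$. Seen from any vertex, at least one of $v,w$ is the far end of its edge on the path. Hence there is no last-root.

Suppose that there is no solution. Let an edge $e$ be followed by $t$ in the out-list of $v$. Let $S'$ be the left subtree of $t$ in $T'$, and $W=[v+1\isep t-1]$ its set of leaves other than $v$. As $e$ is a node of $S'$, its head is in $W$. An edge $s$ that is not a node of $S'$ has no end in $W$. Indeed, the left branches in $T'$ of the leaves of $W$ lie in $S'$, while $r(s)\in W$ would force $s\leq v$ and give~\eqref{eq:cross}. So a path can leave $W$ only through $v$. Since $0,n\notin W$, the vertex $v$ is the near end of $e$ seen from $0$ and from $n$. Duality preserves the form of~\eqref{eq:cross} and exchanges $0$ and $n$, so the same holds for in-lists. Hence $0$ is a last-root.
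\end{proof}

\begin{rem}
In~\cite{FFN25} the last two families are described by the absence of a path whose extreme edges are both not first (respectively, not last) at the endpoints of the path. This is equivalent to our description. If $e$ is not first at $v$, a first-root must lie on the side of $e$ containing $v$, and these are the only constraints. Two such sides are disjoint exactly when they come from the two ends of a forbidden path, and pairwise intersecting connected subgraphs of a tree have a common vertex. The same applies to last-roots.
\end{rem}

\section{Counting results}\label{sec:counting}

A \emph{fan} is a ditree, possibly of size $0$, with a marked source called its \emph{center}. Through $\dual$, a ditree with a marked sink is also regarded as a fan. Thus any part of a list at a vertex, with everything attached beyond it, is a fan. We use four decompositions.
\begin{enumerate}[label=(D\arabic*)]
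\item A ditree with a marked vertex is a pair of fans, one for each list of that vertex. Having no automorphism, a ditree of size $n$ has $n+1$ distinct markings.
\item The side of an edge $e$ containing a given end $w$ is a triple of fans $(P,Q,R)$. Here $P$ and $Q$ are the parts before and after $e$ in its list at $w$, and $R$ is the other list of $w$.
\item A fan of positive size consists of the first edge at its center, the triple $(P,Q,R)$ at the other end of this edge, and the fan $F$ formed by the rest of the list of the center.
\item A self-dual ditree of size $2k$ amounts to a fan of size $k$. One of size $2k+1$ amounts to a triple $(P,Q,R)$ of total size $k$.
\end{enumerate}
The last one follows from Lemma~\ref{lem:dual}: the half-turn exchanges the two fans at vertex $k$, or the two sides of edge $k+1$. Conversely, any fan or triple can be glued to its dual.

In all series $z$ marks edges, and an \emph{empty} fan is one of size $0$. If $L=1+zL^p$, then $L^q$ counts forests of $q$ trees of arity $p$, and the cycle lemma~\cite{Ran60} gives
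\begin{equation}\label{eq:raney}
[z^n]L^q=\frac{q}{pn+q}\binom{pn+q}{n}.
\end{equation}
We write $\Cat_n=\frac1{n+1}\binom{2n}{n}$. For each family we now compute the three entries of its row of Table~\ref{table}, in order. Their closed forms follow from~\eqref{eq:raney}.

\subsection{Tamari intervals}

By (D3), the series of all fans satisfies $L=1+zL^4$. By (D1) and (D4), the entries are
\[
\tfrac1{n+1}[z^n]L^2,\qquad [z^k]L,\qquad [z^k]L^3.
\]

\subsection{Synchronized intervals}

By Lemma~\ref{lem:sync}, $R$ is always empty, so the fans of this family satisfy $L=1+zL^3$. At a marked vertex exactly one of the two fans is empty; in particular, no half-turn exchanges them. The entries are
\[
\tfrac2{n+1}[z^n]L,\qquad 0,\qquad [z^k]L^2.
\]

\subsection{Modern intervals}

Call a fan \emph{modern} if each edge is first at some end, as in Lemma~\ref{lem:modern}. Call it \emph{strict} if moreover each edge at the center is first at its other end. This is the condition required of a fan that is preceded by an edge in its list. Let $L$ and $M$ count modern and strict fans. In (D3), a fan is modern exactly when $F,Q$ are strict and $P,R$ are modern. It is strict exactly when, in addition, $P$ is empty. Hence
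\[
L=1+zM^2L^2,\qquad M=1+zM^2L.
\]
So $L-1=L(M-1)$, and the series $N=LM$ satisfies $N=2L-1=1+2zN^2$. Thus $[z^n]N=2^n\Cat_n$ and $[z^n]N^2=2^n\Cat_{n+1}$. As $L^2=(N+1)^2/4$, the first entry is
\[
\frac{[z^n]L^2}{n+1}=\frac{2^{n-2}(\Cat_{n+1}+2\,\Cat_n)}{n+1}=\frac{3\cdot2^{n-1}}{n+2}\,\Cat_n.
\]
The second is $[z^k]L=2^{k-1}\Cat_k$. An edge fixed by the half-turn has to be first at both ends, so in (D4) the fan $P$ is empty, $Q$ is strict and $R$ is modern. The third entry is therefore $[z^k]N=2^k\Cat_k$. Remark~\ref{rem:new} transfers these counts to new intervals.

\subsection{Modern-synchronized intervals}

Here there are $n+1$ non-empty lists, and each of the $n$ edges begins at least one of them. So exactly one edge is first at both ends. Its two sides are arbitrary strict synchronized fans. For these fans $P$ and $R$ are empty, so their series satisfies $M=1+zM^2$. A half-turn must fix the special edge and exchange its sides. The entries are
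\[
[z^n]\,zM^2=\Cat_n,\qquad 0,\qquad [z^k]M=\Cat_k.
\]

\subsection{Infinitely modern and Kreweras intervals}

Let $L$ count the fans whose center is a first-root. In (D3) this means that $P$ is empty and $F,Q,R$ are of the same kind, so $L=1+zL^3$. By Lemma~\ref{lem:infmodern}, the tree of an infinitely modern interval is such a fan in exactly one way. If the interval is self-dual, its first-roots are consecutive and their set is stable under $v\mapsto n-v$. So for $n=2k$ the vertex $k$ is a first-root. For $n=2k+1$ both $k$ and $k+1$ are first-roots, and by~\eqref{eq:root} they are the ends of the fixed edge. The condition in (D4) is therefore that all the fans be counted by $L$, with $P$ empty. The entries are
\[
[z^n]L,\qquad [z^k]L,\qquad [z^k]L^2.
\]
Reversing the order of every list exchanges first-roots with last-roots and commutes with $\dual$. By Lemma~\ref{lem:kreweras}, the same numbers count Kreweras intervals. This completes the proof of Theorem~\ref{theo:main}.

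\section{Final remarks}\label{sec:final}

\subsection{Relation to earlier work}

The map $\Phi$, its expression by bracket-vectors, and the images of the subfamilies are due to Fang, Fusy and Nadeau~\cite{FFN25}, who point out that the graph underlying $G(I)$ is implicit in~\cite{Rog20}. We also take from~\cite{FFN25} the pattern~\eqref{eq:cross} with the path it produces, the reflection relating Kreweras and infinitely modern trees, and the counting of self-dual trees through their halves. Section~\ref{sec:counting} is a uniform version of their root decompositions.

The inequality that opens the proof of Lemma~\ref{lem:modern} expresses the antisymmetry of interval-posets~\cite{CP15}, and obstructions are a form of the patterns of~\cite{Rog20}. Recursion on the upper tree, as in Lemma~\ref{lem:tree}, also underlies~\cite{CP15,Pon19}. Grafting a leaf on a single binary tree is the step of R\'emy's algorithm~\cite{Rem85}. What we add is the simultaneous grafting of Proposition~\ref{prop:key}, and the use of first-roots and last-roots.

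\subsection{Restriction}

The pendant vertex in the proof of Proposition~\ref{prop:key} is arbitrary. Hence $\Phi^{-1}(B)$ can be computed by adding the vertices of $B$ in any order that keeps the tree connected. It also follows that, if $B=\Phi(T,T')$ and $B_0$ is a connected subgraph of $B$ with the induced lists, then the realization of $B_0$ is obtained by restricting both $T$ and $T'$ to the leaves that are vertices of $B_0$.

\begin{thebibliography}{BLM26}

\bibitem[BB09]{BB09}
O.~Bernardi and N.~Bonichon.
Intervals in Catalan lattices and realizers of triangulations.
\emph{J. Combin. Theory Ser. A}, 116(1):55--75, 2009.

\bibitem[BLM26]{BLM26}
A.~Burcroff, K.~Lee, and L.~Mou.
Bijecting $m$-Tamari intervals, trees, and tight gradings.
arXiv:2611.10154, 2026.

\bibitem[Cha06]{Cha06}
F.~Chapoton.
Sur le nombre d'intervalles dans les treillis de Tamari.
\emph{S\'em. Lothar. Combin.}, 55:Art.~B55f, 2006.

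\bibitem[CP15]{CP15}
G.~Ch\^atel and V.~Pons.
Counting smaller elements in the Tamari and $m$-Tamari lattices.
\emph{J. Combin. Theory Ser. A}, 134:58--97, 2015.

\bibitem[FFN25]{FFN25}
W.~Fang, \'E.~Fusy, and P.~Nadeau.
Tamari intervals and blossoming trees.
\emph{Combinatorial Theory}, 5(1):\#4, 2025. arXiv:2312.13159.

\bibitem[FPR17]{FPR17}
W.~Fang and L.-F.~Pr\'eville-Ratelle.
The enumeration of generalized Tamari intervals.
\emph{European J. Combin.}, 61:69--84, 2017.

\bibitem[HT72]{HT72}
S.~Huang and D.~Tamari.
Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law.
\emph{J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem[Kre72]{Kre72}
G.~Kreweras.
Sur les partitions non crois\'ees d'un cycle.
\emph{Discrete Math.}, 1(4):333--350, 1972.

\bibitem[Pon19]{Pon19}
V.~Pons.
The Rise-Contact involution on Tamari intervals.
\emph{Electron. J. Combin.}, 26(2):P2.32, 2019.

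\bibitem[PS06]{PS06}
D.~Poulalhon and G.~Schaeffer.
Optimal coding and sampling of triangulations.
\emph{Algorithmica}, 46:505--527, 2006.

\bibitem[Ran60]{Ran60}
G.~N.~Raney.
Functional composition patterns and power series reversion.
\emph{Trans. Amer. Math. Soc.}, 94:441--451, 1960.

\bibitem[R\'em85]{Rem85}
J.-L.~R\'emy.
Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire.
\emph{RAIRO Inform. Th\'eor.}, 19(2):179--195, 1985.

\bibitem[Rog20]{Rog20}
B.~Rognerud.
Exceptional and modern intervals of the Tamari lattice.
\emph{S\'em. Lothar. Combin.}, 79:Art.~B79d, 2020.

\end{thebibliography}

\end{document}
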